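\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm-main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Braiding Legendrian ribbons]{An elementary way to braid a Legendrian ribbon in an open book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayden proved that the strongly quasipositive links in an open book are exactly the boundaries of Legendrian ribbons in the supported contact structure. We give an elementary proof, which also keeps track of the Seifert surface and of the transverse isotopy class of its boundary. It uses no Morse structures, front diagrams or convex surface theory.
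\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rudolph's strongly quasipositive links \cite{Rud90} are defined through braids: they bound surfaces made of parallel disks and positively half-twisted bands. Baader and Ishikawa \cite{BI09} found a description in which no braid appears. The same links are the boundaries of \textbf{Legendrian ribbons}, the surfaces obtained by thickening Legendrian graphs along the standard contact planes of $S^3$. This description is an ingredient in the recent work of Kegel and Ren on deciding strong quasipositivity \cite{KR26}, and in that of Iida and Suzuki on sharpness of the Bennequin bound \cite{IS26}.

Both notions make sense in any open book, and Hayden \cite{Hay17} showed that they still agree. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm-main}[Hayden]\label{thm:main}
Let $(B,\theta)$ be an open book supporting a closed contact 3-manifold $(Y,\xi)$. A transverse link is transversely isotopic to a strongly quasipositive braid in $(B,\theta)$ if and only if it bounds a Legendrian ribbon. More precisely, every Bennequin surface with only positive bands is isotopic to a Legendrian ribbon, and conversely, by an isotopy that keeps the boundary transverse.
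\end{thm-main}

Hayden obtains a ribbon from a Bennequin surface by combining a theorem of Ito and Kawamuro on open book foliations \cite{IK14} with Giroux flexibility for surfaces with transverse boundary \cite{EVHM11}. For the harder converse he uses Gay and Licata's Morse structures and front projections \cite{GL15}. He extends these to graphs and ribbons, approximates the front by a rectangular one, and isotopes the graph into an arc presentation. We need none of these tools. Apart from general position and the existence and uniqueness of the supported contact structure, we quote only the stability theorems of Gray and Moser.

The idea is that a thin ribbon is transverse to the same Reeb field as the pages. Its tangencies with the pages therefore stay positive however we slide it along that field, so positivity of the bands costs nothing. To make room for sliding, we cut the graph by finitely many pages and extend the ribbon through the binding by a finger at each cut point. Comparing two integrals shows that, between consecutive cuts, the resulting surface is a union of polygons that projects injectively to a page. We may then choose the heights of the polygons freely, and we choose them so that the boundary is braided. The graph need not be put in any special form: vertices, cusps and crossings are all covered by one argument (Lemma~\ref{lem:cut}).

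\begin{remark}
Several ingredients come from earlier work. Pushing arcs to the binding along the characteristic foliation of the pages is Pavelescu's method for braiding transverse links \cite{Pav09}; see also \cite{CV10}. The coordinates of \S\ref{subsec:model} are those of \cite{GL15}, in the easy case where the foliation does not vary from page to page. The comparison of integrals is a form of the rule that slopes determine the crossings of a front, which also underlies the rectangular diagrams of \cite{BI09,Hay17}. Hayden reports that Baykur, Etnyre, Hedden, Kawamuro and Van Horn-Morris found an independent proof of Theorem~\ref{thm:main}. We have not seen it.
\end{remark}

\subsection*{Organization} In \S\ref{sec:prelim} we fix definitions and set up models for ribbons and for the contact structure. The two halves of Theorem~\ref{thm:main} are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

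Seifert surfaces and ribbons are compact and oriented, possibly disconnected, and have no closed components. Transverse links are positively transverse. We write $S\sim S'$ if the surfaces $S$ and $S'$ are isotopic through surfaces with transverse boundary.

\subsection{Open books and Bennequin surfaces}

Let $\theta\colon Y\setminus B\to\rr/2\pi\mathbb{Z}$ be an open book with pages $F_c=\theta^{-1}(c)$. A \textbf{braid} is an oriented link in $Y\setminus B$ along which $d\theta>0$. It is \textbf{strongly quasipositive} if it bounds a surface made of meridian disks of $B$ and positively half-twisted bands, each attached along an arc in a page. As in \cite{IK17,Hay17}, such a surface can be described equivalently by the foliation that the pages cut on it.

\begin{definition}\label{def:benn}
A Seifert surface $S$ for a braid is a \textbf{positive Bennequin surface} if
\begin{enumerate}[label=(\roman*)]
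\item $S$ meets $B$ transversely and positively;
\item the critical points of $\theta$ on $S\setminus B$ are nondegenerate saddles at distinct levels, and at each of them $S$ is positively tangent to the page;
\item every regular level set of $\theta$ on $S$ consists of arcs from $B$ to $\partial S$.
\end{enumerate}
\end{definition}

The disks are neighborhoods of the points of $S\cap B$. At each saddle, the two separatrices that come from $B$ form the core of a band. The rest of $S$ is a collar of $\partial S$ foliated by arcs.

\subsection{Legendrian ribbons}\label{subsec:ribbons}

A \textbf{Liouville form} on a surface $S$ is a 1-form $\lambda$ with $d\lambda>0$ on $S$ and $\lambda>0$ along $\partial S$. Its \textbf{Liouville field} $V$ is defined by $\iota_Vd\lambda=\lambda$. Following Avdek \cite{Avd12,Avd13}, we call $S\subset Y$ a \textbf{Liouville surface} if some contact form for $\xi$ restricts to a Liouville form on $S$. It is a \textbf{Legendrian ribbon} if, in addition, the backward flow of $V$ contracts $S$ onto a Legendrian graph.

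Every surface is a thickening of a finite graph $\Lambda$ without isolated vertices. Make the thickening out of flat pieces: a disk about each vertex, in which the edges are distinct rays, and a strip along each edge $\{n=0\}$, with Euclidean coordinates $(\sigma,n)$, $0\le\sigma\le L$. Let $N_\epsilon$ be the $\epsilon$-neighborhood of $\Lambda$, with its corners rounded. A \textbf{profile} is a function $a(\sigma)$ on each edge such that $a'<1$, $a=\sigma/2$ near $0$, and $a=(\sigma-L)/2$ near $L$. Profiles can be uniformly small and supported as close to the vertices as we like. Set
\begin{equation}\label{eq:model}
\lambda_a=-n\,d\sigma+d(an)=a\,dn-(1-a')\,n\,d\sigma .
\end{equation}
Near a vertex these formulas all give the same rotationally symmetric form, so $\lambda_a$ is well defined. It is a Liouville form on $N_\epsilon$ for small $\epsilon$, with Liouville field $a\,\partial_\sigma+(1-a')n\,\partial_n$. The backward flow contracts $N_\epsilon$ onto $\Lambda$, and each backward trajectory converges to a zero.

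We use the following case of Moser's theorem \cite[Proposition~11.8]{CE12}. \emph{Given a path $\lambda_t$ of Liouville forms on $S$, there is an isotopy of embeddings $j_t$ of $S$ into the completion $\widehat S$ of $(S,\lambda_0)$, starting at the inclusion, with $\lambda_t-j_t^*\lambda_0=du_t$ for a smooth family of functions $u_t$ with $u_0=0$.}

\begin{lemma}[Standard ribbons]\label{lem:standard}
Let $S\subset Y$ be a Liouville surface, identified with $N=N_{\epsilon_0}$ as above, and let $a$ be a profile.
\begin{enumerate}[label=(\alph*)]
\item There is a contact embedding of $\big(N\times(-\delta,\delta),\ \ker(dz+\lambda_a)\big)$ in $Y$ such that $S\sim N\times\{0\}$. In particular, $S$ is equivalent under $\sim$ to a Legendrian ribbon.
\item Let $b$ be another profile, and let $u$ be a function on $N$ that vanishes near the vertices and equals $(b-a)n+O(n^2)$ along the edges. For all small $\epsilon$, the graph of $u$ over $N_\epsilon$ is equivalent to $S$.
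\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda_0$ be the given Liouville form. The Reeb flow identifies a neighborhood of $S$ with $S\times(-\delta_0,\delta_0)$, with contact form $dz+\lambda_0$. Apply Moser's theorem to $\lambda_t=(1-t)\lambda_0+t\lambda_a$. The embeddings $(j_t,u_t)\colon S\to\widehat S\times\rr$ pull $dz+\lambda_0$ back to $\lambda_t$. The flow of $-(V+z\partial_z)$ rescales $dz+\lambda_0$ by constants, and after a long time it carries all these embeddings into $S\times(-\delta_0,\delta_0)$. So we may shrink $S$ by this flow and then follow the shrunken embeddings. We arrive at a surface on which a contact form restricts to $\lambda_a$, and the Reeb flow of that form gives the required neighborhood.

(b) Shrink $N$ to $N_\epsilon$ and pass through the graphs of $tu$, $0\le t\le1$. Nothing moves near the vertices. Along an edge, the coefficient of $d\sigma$ in $\lambda_a+t\,du$ is $-\big(1-(1-t)a'-tb'\big)n+O(n^2)$. Hence the sides $n=\pm\epsilon$ stay transverse when $\epsilon$ is small.
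\end{proof}

\begin{remark}\label{rem:def}
In \cite{BI09,Hay17} a ribbon is required to be tangent to $\xi$ exactly along its graph. Such a surface becomes a Liouville surface when it is shrunk toward the graph. Conversely, take $u=(b-a)n$ in Lemma~\ref{lem:standard}. The resulting ribbon carries the form $\lambda_b$, so it is transverse to $\xi$ off $\Lambda$, and tangent to $\xi$ along $\Lambda$ outside arbitrarily small neighborhoods of the vertices. Some such exception is unavoidable at vertices of valence three or more, because the tangency locus of a surface with a contact structure lies locally in a smooth curve. Thus our proof covers either convention.
\end{remark}

\subsection{A model for the contact structure}\label{subsec:model}

Give the compact page a form $\lambda$ of type \eqref{eq:model}, with a profile that has one zero inside each edge, and let $F$ be its completion. Write $\Gamma\subset F$ for the graph and $V$ for the Liouville field, which has finitely many zeros. The flow of $V$ identifies $F\setminus\Gamma$ with $(0,\infty)\times B$, so that
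\[
\lambda=x\,dy,\qquad V=x\,\partial_x .
\]
Regard $Y\setminus B$ as a mapping torus of $F$ whose monodromy is the identity for $x\ge1$. By linear interpolation, choose primitives $\lambda_\theta$ of area forms on the pages that equal $\lambda$ when $x\ge1$ and when $0\le\theta\le3\pi/2$. After scaling them all by a small constant, which we absorb into $y$,
\[
\alpha=d\theta+\lambda_\theta
\]
is a contact form on $Y\setminus B$. So is $\alpha+s\,d\theta$ for every $s\ge0$, since $d\theta\wedge d\alpha>0$. Put $r=x^{-1/2}$. Then $(re^{i\theta},y)$ are coordinates on the neighborhood $\{r\le 1\}$ of $B$, and there
\[
r^2(\alpha+s\,d\theta)=dy+(1+s)\,r^2d\theta .
\]
Hence the plane fields $\xi_s=\ker(\alpha+s\,d\theta)$ extend to contact structures on $Y$. This is the Thurston--Winkelnkemper construction \cite{TW75}, with the form rescaled near $B$. Contact structures supported by the same open book are isotopic \cite{Gir02}, so we take $\xi=\xi_0$.

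A braid is transverse to $\xi_s$ for all large $s$, and Gray's theorem identifies $\xi_s$ with $\xi$. This is the usual way to regard a braid as a transverse link. We carry Bennequin surfaces along by the same identification. It also allows us to vary $s$ during an isotopy when proving that $S\sim S'$.

We will work in the region
\[
W=F\times I,\qquad I=(3\pi/4,\,5\pi/4).
\]
Here $\alpha=d\theta+\lambda$, and the Reeb field is $\partial_\theta$. Let $\pr\colon W\to F$ be the projection. Moving a Legendrian off a page is a known step (compare \cite{Gir02,AA17}), and we include the short argument.

\begin{lemma}\label{lem:product}
A contact isotopy of $Y$ carries any Legendrian graph $\Lambda$ into $W$ in such a way that $\theta$ has finitely many critical points on each edge, finitely many points of $\Lambda$ lie over $\Gamma$, and none lies over a zero of $V$.
\end{lemma}

\begin{proof}
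By general position, $\Lambda$ misses the copy of $\Gamma$ in $F_0$. Take a function whose regular zero set is the closed surface $F_0\cup B\cup F_\pi$. Its contact vector field is tangent to this surface and directs the characteristic foliation. Choose the sign so that it points along $V$ on $F_0$. It then crosses $B$ from $F_0$ into $F_\pi$, so in finite time its flow moves $\Lambda$ off $F_0\cup B$.

Next let $Z$ be the contact vector field on $Y\setminus B$ with $\alpha(Z)=\sin\theta$, and let $X$ be the Reeb field of $\alpha$. The difference $Z-\sin\theta\,X$ is tangent to the pages, so $d\theta(Z)=\sin\theta\cdot d\theta(X)$, where $d\theta(X)>0$. For $x\ge1$ we have $X=\partial_\theta$ and $Z=\sin\theta\,\partial_\theta+\cos\theta\,x\partial_x$. Thus $Z$ is complete, and its flow takes $\Lambda$ into $W$ in finite time. Cutting off the Hamiltonian near $B$ makes this an isotopy of $Y$. The remaining conditions hold after a generic small contact isotopy.
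\end{proof}

\section{From bands to ribbons and back}\label{sec:proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:easy} and~\ref{prop:hard}, since a transverse isotopy of links extends to a contact isotopy of $Y$.

\subsection{From bands to ribbons}

\begin{proposition}\label{prop:easy}
Every positive Bennequin surface $S$ is equivalent under $\sim$ to a Legendrian ribbon.
\end{proposition}

\begin{proof}
Choose a function $\rho$ on $S$ that increases along the leaves as they run away from $B$, as follows. Take $\rho=r^2$ on small disks about $S\cap B$, extend it over the bands with one saddle at each saddle of $\theta$, and then extend it across the remaining collar. Thus $d\rho\wedge d\theta>0$ except at the saddles, where $d\rho=0$. Extend $\rho$ to $Y$ so that it equals $r^2$ near $B$ and is positive off $B$.

Then $\rho\,(\alpha+s\,d\theta)$ is a contact form for $\xi_s$ on $Y$, with differential
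\[
d(\rho\alpha)+s\,d\rho\wedge d\theta .
\]
On $S$, the second term is positive except at the saddles. At a saddle the first term is $\rho\,d\alpha$, which is positive because $S$ is positively tangent to the page. So for large $s$ the sum is positive on $S$, and $\partial S$ is transverse to $\xi_s$. Hence $S$ is a Liouville surface, and Lemma~\ref{lem:standard}(a) applies.
\end{proof}

\subsection{From ribbons to bands}

\begin{proposition}\label{prop:hard}
Every Liouville surface, and in particular every Legendrian ribbon, is equivalent under $\sim$ to a positive Bennequin surface.
\end{proposition}

If $p\in W$ does not lie over $\Gamma$, its \textbf{whisker} is the Legendrian ray
\[
w_p=\{x\ge x(p),\ y=y(p),\ \theta=\theta(p)\}.
\]
It runs within a page from $p$ to the point $y(p)$ of the binding. We will cut the graph by pages and grow a finger along the whisker of each cut point. Here is the simplest case.

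\begin{example}
In the disk open book for $S^3$, take a small $d>0$ and the Legendrian unknot
\[
\theta=\pi-y\pm(d^2-y^2)^{3/2},\qquad x=1\pm3y\,(d^2-y^2)^{1/2},\qquad |y|\le d .
\]
Its projection to the page is a figure eight. The page $F_\pi$ cuts it at two points, and each half, together with the two whiskers, projects to an embedded arc. The construction below turns the whiskers into two disks and the halves into two bands. The result is the positive Hopf band.
\end{example}

\begin{lemma}[Cutting]\label{lem:cut}
Let $\Lambda\subset W$ be as in Lemma~\ref{lem:product}, with no isolated vertices and with edges leaving each vertex in distinct directions. There are levels $c_0<\dots<c_m$ in $I$, with $\theta(\Lambda)\subset(c_0,c_m)$, that have the following properties. Call the points of $\Lambda$ at these levels \textbf{cut points}.
\begin{enumerate}[label=(\alph*)]
\item No cut point is a vertex, is a critical point of $\theta|_\Lambda$, or lies over $\Gamma$. Distinct cut points have distinct $y$-coordinates.
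\item In each slab $\{c_{k-1}\le\theta\le c_k\}$, the graph $\Lambda$ is a disjoint union of trees and projects injectively to $F$. The whisker of a cut point $p$ in the slab projects to a ray meeting the image of these trees only at $\pr(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a level $\tau\in I$. We first find $\delta>0$ such that (b) holds for every slab $\{c_-\le\theta\le c_+\}$ with $\tau-\delta<c_-<\tau<c_+<\tau+\delta$.

For small $\delta$, the part of $\Lambda$ with $|\theta-\tau|<\delta$ consists of finitely many points at level $\tau$, the \emph{centers}, and open arcs leaving them, the \emph{legs}. The legs contain no vertices, no critical points of $\theta$, and no points over $\Gamma$. The map $\pr$ is injective on the centers and locally injective on $\Lambda$. After decreasing $\delta$, it is therefore injective on this whole part of $\Lambda$.

On a leg we have $d\theta=-x\,dy$, so $y$ is strictly monotone and the leg projects to a graph $x=x(y)$. Moreover $y$ has a limit $y_0$ at the center. This is clear unless the center lies over $\Gamma$, in which case $x\to0$. If $y$ then wound infinitely often around a component of $B$, the projected leg would meet a fixed trajectory of $V$ at points with $x\to0$. These points would converge to a zero of $V$, and no center lies over a zero. So on every leg
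\begin{equation}\label{eq:height}
\theta-\tau=-\int_{y_0}^{y}x\,dy .
\end{equation}

Decrease $\delta$ so that the $y$-ranges of the legs are short intervals containing none of the limits $y_0$. We may also assume that two of these intervals are disjoint unless they leave the same $y_0$ in the same direction. Now truncate the legs at the levels $c_\pm$. In projection, the whisker at the end of a leg misses the centers and the rest of its own leg. It remains to compare two legs that leave the same $y_0$ in the same direction.

These two legs end at the same level. Their projections are disjoint, so we may number them so that $x_1(y)<x_2(y)$ wherever both are defined. By \eqref{eq:height}, the second leg reaches the final level sooner, so its $y$-interval is strictly shorter. The whisker of the first leg thus has its $y$-coordinate outside the range of the second. The whisker of the second leg starts at $x_2>x_1$ and runs toward larger $x$, so it misses the first. This gives the required $\delta=\delta(\tau)$.

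Cover $[\min_\Lambda\theta,\max_\Lambda\theta]$ by a minimal finite family of intervals $J_k=(\tau_k-\delta(\tau_k),\tau_k+\delta(\tau_k))\subset I$ centered at points $\tau_1<\dots<\tau_m$ of it. Choose $c_0\in J_1$ below $\theta(\Lambda)$ and $c_m\in J_m$ above it. For $0<k<m$, choose $c_k$ in the nonempty open interval $J_k\cap J_{k+1}\cap(\tau_k,\tau_{k+1})$. This gives (b) and the first sentence of (a). Cut points at the same level have distinct $y$-coordinates by (b). Each leg takes a given value of $y$ at most once, so a generic choice of the $c_k$ gives the rest of (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Let $S$ be a Liouville surface. Apply Lemma~\ref{lem:standard}(a), move the resulting neighborhood of $\Lambda$ by Lemma~\ref{lem:product}, and choose levels $c_k$ by Lemma~\ref{lem:cut}. Let $G$ be the union of $\Lambda$ and the whiskers of the cut points.

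\smallskip
\emph{Step 1: A surface containing $G$.} In Lemma~\ref{lem:standard}(b), take the profile $b$ to be small and to vanish near the cut points. Along $\Lambda$, the graph of $u$ is then close to tangent to $\xi$, so it is positively transverse to $\partial_\theta$. Near the cut points it is exactly tangent to $\xi$ along $\Lambda$.

Let $p$ be a cut point at level $c$. Along the edge through $p$ we can write $y=g(\theta)$, with $g'(c)=-r(p)^2$. The surface $\{y=g(\theta)\}$ is also tangent to $\xi$ along this edge. We may therefore choose the $O(n^2)$ term in $u$ so that the graph of $u$ coincides with it near $p$.

Fix $r_0<1/2$ such that $\Lambda$ misses $\{r\le2r_0\}$. Let $\chi(r)\in[0,1]$ be a cutoff equal to $0$ for $r\le r_0$ and to $1$ for $r\ge2r_0$. Continue the graph of $u$ along $w_p$, and across the binding, by the surface
\begin{equation}\label{eq:flap}
y=\chi(r)\,g(\theta)+\big(1-\chi(r)\big)\big(y(p)-r\sin(\theta-c)\big).
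\end{equation}
This surface contains $w_p$, and along $w_p\setminus\{p\}$ it satisfies
\[
\partial y/\partial\theta=-\chi\,r(p)^2-(1-\chi)\,r<-r^2 .
\]
Since $r^2\alpha=dy+r^2d\theta$, the ray $w_p\setminus\{p\}$ is a nonsingular characteristic leaf, and the surface is transverse to $\partial_\theta$ along it. For $r\le r_0$, put $v_1+iv_2=re^{i(\theta-c)}$. Here \eqref{eq:flap} is the plane $y=y(p)-v_2$, on which $r^2\alpha=(v_1-1)\,dv_2-v_2\,dv_1$. Its characteristic leaves lie on the lines through $(1,0)$. In particular, the leaf $w_p$ continues through the binding with no singularity.

Doing this at every cut point gives an embedded surface $\Sigma$ around the closure of $G$, positively transverse to $\partial_\theta$ along $G$. Each plane is positively transverse to $\partial_\theta$ at all its points in $W$, because there $\partial y/\partial\theta=-r\cos(\theta-c)<0$. It is oriented by $dv_1\wedge dv_2$, so it meets $B$ positively. Let $R\subset\Sigma$ be the graph of $u$ over $N_\epsilon$, with $\epsilon$ small. Then $R\sim S$.

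\smallskip
\emph{Step 2: Fingers.} Fix a small $\eta>0$. In each plane, call the set of points with $r\le r_0$ that lie within distance $\eta$ of the positive $v_1$-axis the \emph{tip}. The part of its boundary in $\{r<r_0\}$ is a half circle joined to two parallel segments; we smooth the joins. This curve is transverse to the lines through $(1,0)$, and $d\theta>0$ along it.

Push $\partial R$ along the characteristic leaves near $w_p$ to form a thin finger that ends in the tip. In a flow box for these leaves, the boundary moves through graphs over the space of leaves, so it stays transverse. Do this at every cut point, and call the result $R'$. Then $R'\sim S$, and outside the tips $R'$ is a thin regular neighborhood of $G$ in $\Sigma$.

\smallskip
\emph{Step 3: Polygons.} For small $\epsilon$ and $\eta$, the page $F_{c_k}$ meets $R'$ in arcs from $B$ to $\partial R'$. There is one along each whisker at that level, continuing across $R$, and a short radial one in each of the other tips. The link $\partial R'$ crosses the page positively at their ends. For the short arcs this was noted in Step~2. A long arc ends on $\{y=g(\theta)\}$ at a point with $x<x(p)$, where $\alpha=(1-x/x(p))\,d\theta$, so there it follows from $\alpha>0$.

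Remove the disks $\{r<\eta/2\}$ from $R'$, and consider the part of the remainder in a slab $\{c_{k-1}\le\theta\le c_k\}$. On this part, \emph{$\pr$ is an orientation-preserving embedding}. Indeed, it is an orientation-preserving immersion by Step~1, and it preserves $r$, so injectivity can be checked separately inside and outside the tips. Outside, $\pr$ is injective on the compact piece of $G$ in the slab by Lemma~\ref{lem:cut}, and hence on a neighborhood of that piece in $\Sigma$. Inside, different tips have disjoint $y$-ranges, and on a single tip $y$ is strictly monotone in $\theta\in I$ for fixed $r$.

Each component $Q$ of this part is a disk, since it is either a thickened tree or a sector of a tip. Its boundary runs repeatedly through four kinds of sides: an arc at level $c_{k-1}$, an arc of $\partial R'$, an arc at level $c_k$, and an arc of a circle $\{r=\eta/2\}$. Thus $Q$ is a $4\ell$-gon for some $\ell\ge1$.

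\smallskip
\emph{Step 4: New heights.} A $4\ell$-gon is a branched cover of a rectangle. Explicitly, choose a complex polynomial $P$ of degree $\ell$ with simple critical points, whose critical values lie at distinct heights inside the rectangle $[0,1]\times[c_{k-1},c_k]$. The preimage of the rectangle is a $4\ell$-gon. Identify it with $Q$, preserving orientation, so that the arcs of $\partial R'$ cover the right side of the rectangle, and put $h=\operatorname{Im}P$. Near each of the other sides, $h$ and $\theta$ are submersions with the same boundary behavior, so the identification can be chosen to make $h=\theta$ there. Choose the critical levels in different polygons to be distinct.

Set $h=\theta$ on the rest of $R'\setminus B$. Then $h$ is smooth, and $dh>0$ along all of $\partial R'$. The critical points of $h$ are nondegenerate saddles, and its regular level sets are arcs from $B$ to $\partial R'$.

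For $0\le t\le1$, let $S_t$ be obtained from $R'$ by sliding each point of each polygon along $\partial_\theta$ to the level $(1-t)\theta+th$. A point between two consecutive cut levels stays between them, so Step~3 shows that $S_t$ is embedded. On $S_1$ the function $\theta$ has become $h$. The tangencies of $S_1$ with pages are positive, because $\pr$ preserves orientation on the polygons. Hence $S_1$ is a positive Bennequin surface.

It remains to keep the boundary transverse. The restriction of $\alpha+s\,d\theta$ to $\partial S_t$, pulled back to $\partial R'$, is
\[
\alpha-d\theta+(1+s)\big((1-t)\,d\theta+t\,dh\big).
\]
When $t=s/(1+s)$ this equals $\alpha+s\,dh$, which is positive for every $s\ge0$. Follow this path from $s=0$ to a value of $s$ so large that the expression is also positive at $t=1$. The expression is affine in $t$, so we can then increase $t$ to $1$ with $s$ fixed. Therefore $S\sim R'\sim S_1$.
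\end{proof}

\end{document}
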